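\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\PW{\mathcal{P}\mathcal{W}}
\def\W{\mathbf{W}}
\def\D{\mathbf{D}}
\def\cc{\mathbf{c}}
\def\eps{\varepsilon}
\def\kap{\varkappa}
\def\wh{\widehat}
\def\Xb{\overline{X}}
\def\card{\operatorname{card}}
\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Sampling along a trajectory]{The Beurling--Kahane theorem along a trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an origin-symmetric convex spectrum in dimension $d\geq 3$, we show that any periodic trajectory can be dilated and slightly bent so that density alone guarantees stable sampling, or interpolation, for all of its separated subsets. The threshold is Landau's, up to an arbitrarily small change of bandwidth. In the plane the same is proved for parallelograms.
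\end{abstract}

\maketitle

\section{Introduction}

How many values of a band-limited function are needed to recover it stably? For a compact set $K\subset\R^d$, let $\PW_2(K)$ be the space of square-integrable functions whose Fourier transform\footnote{Our convention is $\wh f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$.} is supported in $K$. A separated set $\Lambda\subset\R^d$ is \emph{sampling} for this space if
\[
\int_{\R^d}|f|^2dx\leq C\sum_{\lambda\in\Lambda}|f(\lambda)|^2\quad\text{for all }f\in\PW_2(K),
\]
and \emph{interpolating} if every sequence in $\ell^2(\Lambda)$ is the restriction of some $f\in\PW_2(K)$. Landau \cite{Lan} proved that a sampling set has lower Beurling density $\D^-(\Lambda)\geq|K|$, and that an interpolating set has upper Beurling density $\D^+(\Lambda)\leq|K|$. Here $|K|$ is the Lebesgue measure of $K$. For an interval on the line, the theorems of Beurling \cite{Beu} and Kahane \cite{Kah} say that the strict inequalities are sufficient. It is enough to count the samples, wherever they happen to be.

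For $d\geq2$ counting does not suffice: the zero set of a plane wave contains separated sets of arbitrarily large density. Sampling and interpolating sets of almost critical density do exist (see \cite{MM,OU,BV}), but their points are specially placed. For the ball no set has both properties, by a recent theorem of Ortega-Cerd\`a \cite{OC2}.

\subsection{Sampling along a trajectory}
In mobile sampling, as formulated by Unnikrishnan and Vetterli \cite{UV12,UV13}, the function is observed by sensors that travel along a curve, or sweep out a surface, $\Gamma$. Sharp conditions for recovery from \emph{all} the values on $\Gamma$ are known for lines, spirals and other special families \cite{UV12,GRUV,JNR,RUZ}. For general hypersurfaces, Jaye and Mitkovski \cite{JM} found a sufficient condition that compares the surface density of $\Gamma$ with the mean width of $K$, and together with Vempati \cite{JMV} they determined the best constant in it. As observed in \cite{JM}, curves in $\R^3$ and discrete sets admit no condition of this kind.

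A moving sensor, however, records only a discrete set $\Lambda\subset\Gamma$. One can design its path, but it may speed up, fall silent, or lose data. The standard way to guarantee recovery, used for spirals by Benedetto and Wu \cite{BW}, is Beurling's covering theorem. It requires $\Lambda$ to meet every ball of a radius comparable to the wavelength, which is not a condition on the number of samples.

The purpose of this paper is to show that on a suitable trajectory it is again enough to count. We construct a smooth curve $\Gamma\subset\R^d$, of essentially any prescribed periodic shape, such that \emph{every} separated subset of $\Gamma$ with density slightly above Landau's is sampling. The companion statement holds for interpolation. The curve is fixed before the samples are chosen. The samples may be arbitrarily close together, may leave arbitrarily large holes, and may all come from a small fraction of the sensors. To our knowledge no such curve was known for any convex body in dimension $d\geq2$.

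The idea of reducing several variables to one by restricting to a curve is familiar for finite-dimensional spaces, from rank-one lattices and Lissajous nodes \cite{KV,DE} and from Goppa's codes \cite{Go}. In our setting it leads to a sampling problem on an infinite abelian cover of an algebraic curve. We treat that problem by the potential-theoretic method of Berndtsson and Ortega-Cerd\`a \cite{BO}. The closest earlier results in this direction concern finite Riemann surfaces \cite{SV,OC1}.

\section{Main result}

Throughout, $d\geq2$ and $Q=[-\frac12,\frac12]^d$. For $1\leq p\leq\infty$, $\PW_p(K)$ is the space of $f\in L^p(\R^d)$ whose distributional Fourier transform is supported in $K$. Its elements are identified with their entire extensions to $\C^d$. A separated set $\Lambda$ is sampling for $\PW_p(K)$ if $\|f\|_{p}\leq C\|f|_\Lambda\|_{\ell^p}$ on this space, and interpolating if every element of $\ell^p(\Lambda)$ has the form $f|_\Lambda$ with $f\in\PW_p(K)$.

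\subsection{The Beurling densities} These are
\[
\D^-(\Lambda)=\liminf_{r\to\infty}\inf_{x\in\R^d}\frac{\card(\Lambda\cap(x+rQ))}{r^d},
\]
and $\D^+(\Lambda)$, defined in the same way with $\limsup$ and $\sup$. Using balls instead of cubes gives the same numbers \cite{Lan}.

\subsection{Trajectories} A \emph{periodic trajectory} is a non-empty, closed, smooth one-dimensional submanifold of $\R^d$, without boundary, that is invariant under a lattice of full rank. It need not be connected. A periodic trajectory $\Gamma$ is an \emph{$\eta$-perturbation} of $\Gamma_0$ if $\Gamma=\{x+\phi(x):x\in\Gamma_0\}$, where $\phi$ and its arclength derivatives of order at most $1/\eta$ are bounded by $\eta$.

\begin{thm}\label{main}
Let $K\subset\R^d$ be an origin-symmetric convex body. If $d=2$, assume that $K$ is a parallelogram. Let $\Gamma_0$ be a periodic trajectory and $\eps,\eta\in(0,1)$. For every sufficiently large $\sigma$ there is a real analytic $\eta$-perturbation $\Gamma$ of $\Gamma_0$ such that, for every separated set $\Lambda\subset\Gamma$ and every $1\leq p\leq\infty$,
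\begin{enumerate}[(a)]
\item if $\D^-(\Lambda)\geq|\sigma K|$, then $\Lambda$ is sampling for $\PW_p((1-\eps)\sigma K)$;
\item if $\D^+(\Lambda)\leq|\sigma K|$, then $\Lambda$ is interpolating for $\PW_p((1+\eps)\sigma K)$.
\end{enumerate}
\end{thm}

Some comments are in order.

\begin{enumerate}
\item The dilate $\sigma\Gamma$ satisfies (a) and (b) with $K$ in place of $\sigma K$, so the theorem also applies to a fixed spectrum. By Landau's theorem both thresholds are optimal up to the factors $(1\pm\eps)^d$. For $\Gamma=\R$, the validity of (a) and (b) for all $\eps$ is the Beurling--Kahane theorem.
\item In particular, for $d\geq 3$ the space $L^2$ of a ball has Fourier frames of arbitrarily large density that remain frames after \emph{any} erasure that leaves a lower density of at least $1+\eps$ times the critical one.
\item For parallel straight lines no density is sufficient, so some perturbation is needed. When $K$ is a cube, it can be written down explicitly (Section \ref{example}).
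\item The proof also shows that a real $f\in\PW_\infty((1-\eps)\sigma K)$ is determined up to sign by the values of $|f|$ on any separated $\Lambda\subset\Gamma$ with $\D^-(\Lambda)\geq2|\sigma K|$. The factor $2$ is the same as on the line \cite{Th}.
\item In the plane, (a) can be applied to a circumscribed parallelogram. For the disc this gives $4/\pi$ times Landau's density. We do not know whether this loss can be removed, nor whether non-convex spectra can be treated at Landau's density. Note also that $\Gamma$ depends on $\sigma K$, and that we obtain no explicit sampling constants.
\end{enumerate}

Finally, for the ball one periodic trajectory cannot serve for all $\eps$ at once.

\begin{lem}\label{noexact}
Let $K$ be a ball centered at $0$ and $\Gamma$ a $\Z^d$-periodic trajectory. For some $\eps>0$, a non-zero $f\in\PW_\infty((1-\eps)K)$ vanishes on a separated set $\Lambda\subset\Gamma$ with $\D^-(\Lambda)\geq|K|$.
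\end{lem}

\begin{proof}
Let $r$ be the radius of $K$. For a positive integer $N$, the periodic function
\[
\delta_N(\xi)=\card\{n\in\Z^d:|n+\xi|<Nr\}-N^d|K|
\]
has mean zero. By the asymptotics of Bessel functions, its Fourier coefficient at $k\neq0$ is
\[
c_kN^{(d-1)/2}\bigl[\cos\bigl(2\pi Nr|k|-\tfrac{(d+1)\pi}{4}\bigr)+o(1)\bigr],\qquad c_k\neq0.
\]
This is unbounded in $N$ if $2r|k|\notin\Z$, which holds for $|k|=1$ or for $|k|=\sqrt2$. A function of mean zero that is at most $1$ has $L^1$ norm at most $2$. Hence $\delta_N(\xi)>1$ for some $N$ and $\xi$.

Choose $\lceil N^d|K|\rceil$ points of $\Gamma$ that are distinct modulo $N\Z^d$. Some non-trivial combination of the exponentials $e^{2\pi i(n+\xi)\cdot x/N}$, $|n+\xi|<Nr$, vanishes at these points. It then vanishes at all their translates by $N\Z^d$.
\end{proof}

The proof of Theorem \ref{main} has an analytic part and an algebraic part. We place $\Gamma$ on a complex curve $S\subset\C^d$ that covers an algebraic curve. The surface $S$ is \emph{connected}, even though $\Gamma$ need not be, and this is what allows a surplus of samples on one branch of $\Gamma$ to make up for a deficit on another. The analytic part (Propositions \ref{zeros} and \ref{interp}) shows that the critical density on $S$ is essentially the degree of the curve. The algebraic part (Proposition \ref{curves}) finds a curve whose degree is essentially $|\sigma K|$ and on which no band-limited function vanishes identically.

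\section{Proof of Theorem \ref{main}}

\subsection{Carriers}
Write $\zeta_j=e^{2\pi iz_j}$, so that $z\mapsto\zeta$ identifies $\C^d/\Z^d$ with $(\C^*)^d$. For a compact set $E\subset\R^d$, let $\M(E)$ be the span of the monomials $\zeta^n$, $n\in E\cap\Z^d$.

Let $X\subset(\C^*)^d$ be a smooth, irreducible, closed algebraic curve. Denote its smooth compactification by $\Xb$ and the genus by $g$. To each \emph{puncture} $q\in\Xb\setminus X$ we attach the vector
\[
v_q=(\operatorname{ord}_q\zeta_1,\dots,\operatorname{ord}_q\zeta_d)\in\Z^d .
\]
We call $X$ a \emph{carrier} if these vectors generate $\Z^d$. Put
\[
S=\{z\in\C^d:\zeta\in X\},\qquad \Gamma_X=S\cap\R^d .
\]
Then $S\to X$ is a covering with group $\Z^d$. A small loop around $q$ lifts to a path from $z$ to $z+v_q$, so $S$ is connected when $X$ is a carrier. The set $S\cap\{|\Im z|\leq1\}$ is compact modulo $\Z^d$.

For an origin-symmetric convex body $K$, with support function $h_K(v)=\max_{\xi\in K}\xi\cdot v$, define
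\[
\W_X(K)=\sum_q h_K(v_q),\qquad \kap(X)=2g-2+\sum_q|v_q|_1,
\]
where $|\cdot|_1$ is the $\ell^1$ norm. The quantity $\W_X(K)$ takes over the role of the mean width in \cite{JM}, and $\kap(X)$ will be an error term. For a divisor $D=\sum_qD_q[q]$ supported on the punctures, $\LL(D)$ is the finite-dimensional space of meromorphic functions $F$ on $\Xb$ with $\operatorname{div}F+D\geq0$.

\subsection{The main propositions}

\begin{prop}\label{zeros}
Let $X$ be a carrier and $K$ an origin-symmetric convex body. If $f\in\PW_\infty(K)$ vanishes on a separated set $\Lambda\subset\Gamma_X$ with $\D^-(\Lambda)>\W_X(K)$, then $f$ vanishes on $S$.
\end{prop}

\begin{prop}\label{interp}
Let $X$ be a carrier, $D$ a divisor supported on its punctures, and $E\subset\R^d$ a compact set. Suppose that each function in $\LL(D)$ agrees on $X$ with an element of $\M(E)$. If a compact set $K$ contains $E+Q$ in its interior, then every separated $\Lambda\subset\Gamma_X$ with
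\[
\D^+(\Lambda)<\deg D-\kap(X)
\]
is interpolating for $\PW_p(K)$, $1\leq p\leq\infty$.
\end{prop}

Call a $d$-dimensional origin-symmetric convex polytope \emph{admissible} if it has integer vertices, has a facet orthogonal to each coordinate axis, and, when $d=2$, is a rectangle.

\begin{prop}\label{curves}
Let $\Gamma_0$ be a $\Z^d$-periodic trajectory, $\eta>0$, and $P_0$ an admissible polytope. There are an integer multiple $P$ of $P_0$ and a constant $C$ such that, for every large integer $m$, some carrier $X$ has the following properties.
\begin{enumerate}[(i)]
\item $\Gamma_X$ contains a real analytic $\eta$-perturbation of $\Gamma_0$.
\item $\bigl|\W_X(P)-|P|m^{d-1}\bigr|\leq Cm^{d-2}$ and $\kap(X)\leq Cm^{d-1}$.
\item No non-zero element of $\M((m-1)P)$ vanishes on $X$.
\item Put $H=\sum_qh_P(v_q)[q]$. For each integer $j\geq m+C$, restriction maps $\M(jP)$ onto $\LL(jH)$.
\end{enumerate}
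\end{prop}

The first two propositions are proved in Section \ref{analytic} and the third in Section \ref{algebraic}. We first deduce the theorem from them.

\subsection{From uniqueness to sampling} The next lemma combines Proposition \ref{zeros} with Beurling's method of weak limits and a standard localization; compare \cite{OU,JM}.

\begin{lem}\label{sampling}
Let $X$ be a carrier and $K'$ an origin-symmetric convex body. Suppose that, for every $\xi\in\R^d$, no non-zero element of $\M(K'-\xi)$ vanishes on $X$. Let $K$ be a compact subset of the interior of $K'$. Then
\begin{enumerate}[(a)]
\item no non-zero $f\in\PW_\infty(K)$ vanishes on $S$;
\item every separated $\Lambda\subset\Gamma_X$ with $\D^-(\Lambda)>\W_X(K')$ is sampling for $\PW_p(K)$, $1\leq p\leq\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $r>0$ so that $K_r=K+\overline{B(0,r)}$ lies in the interior of $K'$. Fix $h$ with $h(0)=1$ and $\wh h\in C_0^\infty(B(0,r))$.

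(a) Suppose that $f$ vanishes on $S$. The Schwartz function $F=fh$ has spectrum in $K'$. For $z\in\C^d$ and $\xi\in\R^d$, Poisson summation gives
\[
\sum_{k\in\Z^d}F(z+k)e^{-2\pi i\xi\cdot(z+k)}=\sum_{n\in\Z^d}\wh F(n+\xi)\zeta^n .
\]
The left side vanishes on $S$ and the right side belongs to $\M(K'-\xi)$. Thus $\wh F=0$, and so $f=0$.

(b) We claim that
\begin{equation}\label{supineq}
\|f\|_\infty\leq C\sup_\Lambda|f|\quad\text{for all }f\in\PW_\infty(K_r).
\end{equation}
Otherwise there are $k_n\in\Z^d$ and $f_n\in\PW_\infty(K_r)$ with $\|f_n\|_\infty=1$, $\max_Q|f_n|\geq\frac12$, and $\sup_{\Lambda-k_n}|f_n|\to0$. Along a subsequence, $f_n$ converges locally uniformly to a non-zero $f\in\PW_\infty(K_r)$, and $\Lambda-k_n$ converges locally to a separated set $\Lambda'$ on which $f$ vanishes. We have $\D^-(\Lambda')\geq\D^-(\Lambda)$. Also $\Lambda'\subset\Gamma_X$, because $\Gamma_X$ is closed and periodic. By Proposition \ref{zeros}, $f$ vanishes on $S$. This contradicts (a), applied to $K_r$.

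It remains to consider $p<\infty$. Applying (\ref{supineq}) to $f\,h(\cdot-x)$, where $f\in\PW_p(K)$, we get
\[
|f(x)|^p\leq C^p\sum_{\lambda\in\Lambda}|f(\lambda)|^p|h(\lambda-x)|^p.
\]
Now integrate in $x$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
The statement is invariant under linear changes of variables, after decreasing $\eta$. So we may assume that $\Gamma_0$ is $\Z^d$-periodic. When $d=2$, we take as the new basis two periods of $\Gamma_0$ that are nearly orthogonal to the respective sides of $K$. In all cases we can then find an admissible polytope $P_0$ whose dilate $P_1$ of volume $|K|$ satisfies
\[
(1-\eps)K\subset(1-\tfrac\eps2)P_1,\qquad(1+\tfrac\eps2)P_1\subset(1+\eps)K.
\]
For $d\geq3$, approximate $K$ by a symmetric rational polytope, cut off thin caps in the coordinate directions, and clear denominators.

Let $P$ be given by Proposition \ref{curves}, and write $P_1=sP$. For large $\sigma$, let $X$ be the carrier corresponding to $m=\lfloor s\sigma\rfloor$, and let $\Gamma$ be the trajectory in (i). By (ii), as $\sigma\to\infty$,
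\begin{equation}\label{asymp}
\W_X(\sigma P_1)=s\sigma\W_X(P)=(1+o(1))|\sigma K|,\qquad\kap(X)=o(|\sigma K|).
\end{equation}

Put $K'=(1-\frac\eps4)\sigma P_1$. For large $\sigma$ we have $\W_X(K')<|\sigma K|$ and $K'+Q\subset(m-1)P$. By the latter inclusion, every element of $\M(K'-\xi)$ is a monomial times an element of $\M((m-1)P)$. So (iii) allows us to apply Lemma \ref{sampling}, and (a) follows.

Next put $j=\lceil(1+\frac\eps4)s\sigma\rceil$, $D=jH$ and $E=jP$. For large $\sigma$ we have $j\geq m+C$, the set $E+Q$ lies in the interior of $(1+\eps)\sigma K$, and by (\ref{asymp})
\[
\deg D-\kap(X)=j\W_X(P)-\kap(X)>|\sigma K|.
\]
Thus (iv) and Proposition \ref{interp} give (b). \qed

\medskip

To verify comment (4), let $f_1,f_2\in\PW_\infty((1-\eps)\sigma K)$ be real, with $|f_1|=|f_2|$ on $\Lambda$. Since $\W_X(2K')<2|\sigma K|$, Proposition \ref{zeros} shows that $(f_1-f_2)(f_1+f_2)$ vanishes on $S$. As $S$ is connected, one of the factors vanishes on $S$. That factor is zero by Lemma \ref{sampling}(a).

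\section{The proofs of the estimates on a carrier}\label{analytic}

Fix a carrier $X$ and a smooth positive area form $\omega$ on $\Xb$ of total mass $1$. We use the same symbol for an object on $X$ and for its periodic lift to $S$. In a local coordinate $w=s+it$, put
\[
\Delta u=\tfrac1{2\pi}(u_{ss}+u_{tt})\,ds\,dt,
\]
so that $\Delta\log|w|=\delta_0$. Write $\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$. Both propositions rest on the following lemma, which spreads $\delta_\Lambda$ evenly over $S$ at the cost of a bounded potential.

\begin{lem}\label{potential}
Let $\Lambda\subset\Gamma_X$ be separated, and let $a<\D^-(\Lambda)$ and $b>\D^+(\Lambda)$. There are functions $u_a,u_b$ on $S$, each differing from $\log\min\{1,\dist(z,\Lambda)\}$ by a bounded function, such that
\[
\Delta u_a\leq\delta_\Lambda-a\omega,\qquad\Delta u_b\geq\delta_\Lambda-b\omega .
\]
\end{lem}

We postpone its proof to the end of the section.

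\subsection{The proof of Proposition \ref{zeros}}
Put $W=\W_X(K)$ and fix $a$ with $W<a<\D^-(\Lambda)$. On $\Xb$ solve
\[
\Delta G=W\omega-\sum_qh_K(v_q)\delta_q,
\]
which is possible because the right side has total mass zero. In a coordinate $w$ centered at a puncture $q$,
\[
G=h_K(v_q)\log\frac1{|w|}+O(1),\qquad 2\pi\Im z=v_q\log\frac1{|w|}+O(1).
\]
Hence $G-2\pi h_K(\Im z)$ is bounded on $S$. Since $|f(z)|\leq\|f\|_\infty e^{2\pi h_K(\Im z)}$, the function $\log|f|-G$ is bounded above. Moreover $|f(z)|\leq C\dist(z,\Lambda)$ when this distance is at most $1$. Therefore
\[
U=\log|f|-G-u_a
\]
is bounded above on $S$.

Suppose that $f\not\equiv0$ on $S$. Then $U$ is locally integrable and $\Delta U\geq(a-W)\omega$. We identify $U$ with its subharmonic representative. For a smooth relatively compact domain $\Omega\subset S$, let $\tau_\Omega$ solve $\Delta\tau_\Omega=-\omega$ with zero boundary values. The maximum principle gives
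\[
U+(a-W)\tau_\Omega\leq\sup_SU\quad\text{in }\Omega.
\]
Now $\tau_\Omega$ is the mean exit time from $\Omega$ of the Brownian motion on $S$ with generator $\Delta/\omega$. This motion has infinite lifetime, because it is the lift of the Brownian motion on $\Xb$, which almost surely never hits a puncture. So $\tau_\Omega\to\infty$ pointwise as $\Omega$ exhausts $S$. It follows that $U\equiv-\infty$, a contradiction. \qed

\subsection{The proof of Proposition \ref{interp}}
We use H\"ormander's estimate in the following form.

\begin{fact}[\cite{Dem}]\label{hormander}
Let $L$ be a holomorphic line bundle on a non-compact Riemann surface with area form $\omega$. Let $L$ carry a possibly singular Hermitian metric whose local weights $e^{-2\varphi}$ satisfy $\Delta\varphi\geq c\,\omega$, where $c>0$. Then for every square-integrable $L$-valued $(1,1)$-form $\alpha$ there is an $L$-valued $(1,0)$-form $\theta$ with $\bar\partial\theta=\alpha$ and $\|\theta\|_2\leq C(c)\|\alpha\|_2$.
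\end{fact}

No completeness of $\omega$ is required here, since the surface is Stein.

\emph{Step 1: interpolation on $S$.} Put $D'=D-\sum_q|v_q|_1[q]$, and let $L$ be the tensor product of $\OO(D')$ with the tangent bundle of $\Xb$. Then $\deg L=\deg D-\kap(X)$. Give $L$ a smooth metric with $\Delta\varphi=(\deg L)\,\omega$. An $L$-valued $(1,0)$-form is a section of $\OO(D')$, so over $X$ it is just a function $F$. Its squared norm is $\int|F|^2d\nu$, where $\nu$ is a smooth positive measure on $X$ that is comparable to $|w|^{2D'_q}\omega$ near each puncture $q$.

Fix $b$ with $\D^+(\Lambda)<b<\deg L$. Lift $L$ to $S$ and multiply its metric by $e^{-2u_b}$. The new weights satisfy $\Delta(\varphi+u_b)\geq(\deg L-b)\omega$.

Let $\Lambda$ be $\delta$-separated, with $\delta\leq1$. For $\lambda\in\Lambda$ put $\chi_\lambda(z)=\chi(|z-\lambda|/\delta)$, where $\chi$ is smooth, equal to $1$ on $[0,\frac14]$, and equal to $0$ on $[\frac12,\infty)$. The supports of the forms $\bar\partial\chi_\lambda$ lie in $\{|\Im z|\leq1\}$ and at distance at least $\delta/4$ from $\Lambda$. Their norms are therefore bounded uniformly in $\lambda$. Fact \ref{hormander} provides $\theta$ with
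\[
\bar\partial\theta=\bar\partial\chi_\lambda,\qquad\int_S|\theta|^2e^{-2u_b}d\nu\leq C.
\]
Near each point of $\Lambda$, the function $\theta$ is holomorphic and $e^{-2u_b}$ is not integrable. So $\theta=0$ on $\Lambda$. As $u_b$ is bounded above, the holomorphic function $F=\chi_\lambda-\theta$ satisfies
\[
F(\lambda)=1,\qquad F=0\text{ on }\Lambda\setminus\{\lambda\},\qquad\int_S|F|^2d\nu\leq C.
\]
Here and below, constants do not depend on $\lambda$.

\emph{Step 2: extension to $\C^d$.} For $\xi\in Q$ define
\[
F_\xi(z)=\sum_{k\in\Z^d}F(z+k)e^{-2\pi i\xi\cdot(z+k)}.
\]
The series converges in $L^2(Q)$ with values in the Bergman space of any relatively compact open subset of $S$. So for almost every $\xi$, the function $F_\xi$ is periodic and holomorphic, and we regard it as a function on $X$. Fourier inversion and Parseval's identity give
\begin{equation}\label{inversion}
F(z)=\int_QF_\xi(z)e^{2\pi i\xi\cdot z}d\xi
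\end{equation}
and
\[
\int_Q\int_X|F_\xi|^2e^{-4\pi\xi\cdot\Im z}d\nu\,d\xi=\int_S|F|^2d\nu .
\]
Near a puncture $q$ we have $e^{-4\pi\xi\cdot\Im z}\geq c|w|^{2|v_q|_1}$, uniformly for $\xi\in Q$. Consequently $\int_Q\int_X|F_\xi|^2d\nu_0\,d\xi\leq C$, where $\nu_0$ is a fixed smooth positive measure on $X$ that is comparable to $|w|^{2D_q}\omega$ near $q$. A square-integrable holomorphic function on a punctured disc has a removable singularity. Hence $F_\xi\in\LL(D)$ for almost every $\xi$.

Fix a linear extension operator $\LL(D)\to\M(E)$. It is bounded, as the spaces are finite-dimensional. Thus $F_\xi=\sum_{n\in E\cap\Z^d}c_n(\xi)\zeta^n$ on $X$, with $\|c_n\|_{L^2(Q)}\leq C$. The function
\[
f_\lambda(z)=\sum_{n\in E\cap\Z^d}\int_Qc_n(\xi)e^{2\pi i(n+\xi)\cdot z}d\xi
\]
has spectrum in $E+Q$, is bounded by $C$ on $\R^d$, and equals $F$ on $S$ by (\ref{inversion}).

Finally, choose $h$ with $h(0)=1$ and with $\wh h$ smooth and supported close to $0$. For $(y_\lambda)\in\ell^p(\Lambda)$, the function $\sum_\lambda y_\lambda f_\lambda(x)h(x-\lambda)$ lies in $\PW_p(K)$ and takes the value $y_\lambda$ at $\lambda$. \qed

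\subsection{The proof of Lemma \ref{potential}}
In the plane one would average $\delta_\Lambda$ over large discs, as in \cite{BO}. On $S$ we use the heat flow instead, and extract from it a random walk on $\Z^d$. This is a variant of the discretization of Furstenberg and of Lyons and Sullivan \cite{LS}.

\emph{Step 1: smoothing.} With $\chi$ as above, put
\[
u_0(z)=\sum_{\lambda\in\Lambda}\chi(|z-\lambda|)\log|z-\lambda|,\qquad z\in S.
\]
By separation, $u_0-\log\min\{1,\dist(z,\Lambda)\}$ is bounded. In a local coordinate $w$ on $S$, the ratio $|z-\lambda|/|w(z)-w(\lambda)|$ is a smooth positive function of $(z,\lambda)$. Since $S\cap\{|\Im z|\leq1\}$ is compact modulo $\Z^d$, it follows that
\[
\Delta u_0=\delta_\Lambda-\psi\omega,\qquad\psi=\sum_\lambda\psi_\lambda,
\]
where the $\psi_\lambda$ are uniformly bounded, $\psi_\lambda$ is supported in $\{|z-\lambda|\leq\frac12\}$, and $\int\psi_\lambda\,\omega=1$.

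For $\phi,\phi'\in L^\infty(S)$, write $\phi\sim\phi'$ if $(\phi-\phi')\omega$ is the Laplacian of a bounded function. It suffices to show that $\psi$ is equivalent to a function that is at least $a$, and also to a function that is at most $b$.

\emph{Step 2: discretization.} Let $T_t$ be the heat semigroup of $S$, with generator $\Delta/\omega$ (see \cite{Gr}). It commutes with translations by $\Z^d$. Its kernel is continuous, symmetric and, \emph{because $S$ is connected}, strictly positive. As noted above, Brownian motion on $S$ is the lift of Brownian motion on $\Xb$. So $T_t1=1$, and on periodic functions $T_t$ acts as the heat semigroup of $\Xb$. Put $T=T_1$. The identity $\Delta\int_0^1T_t\phi\,dt=(T\phi-\phi)\omega$ shows that
\begin{equation}\label{heat}
\phi\sim T\phi\quad\text{for all }\phi\in L^\infty(S).
\end{equation}

Fix a small closed disc $B\subset S$ whose translates $B+k$ are disjoint. Let $\beta_k=\mathbf 1_{B+k}/\omega(B)$ and $B^*=B+\Z^d$. Define
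\[
J\phi=\sum_{k\in\Z^d}\Bigl(\int_{B+k}\phi\,\omega\Bigr)\beta_k,\qquad A\phi=2^{-d}\sum_{k\in\{0,1\}^d}\phi(\cdot-k).
\]
The kernel of $AJ$ is bounded, and its support is compact modulo simultaneous translations. Hence $V=T-cAJ$ has a non-negative kernel for some small $c>0$. We have $V1=1-c\mathbf 1_{B^*}$. Also $T\mathbf 1_{B^*}\geq c'>0$, since $\Xb$ is compact. Therefore
\[
V^21\leq TV1\leq1-cc'.
\]
The same computation applies to the transpose of $V$. So $(I-V)^{-1}=\sum_{n\geq 0} V^n$ is bounded on both $L^\infty(S)$ and $L^1(S,\omega)$. Put $R=cJ(I-V)^{-1}$. This operator has a non-negative kernel, commutes with translations, and satisfies
\[
I-AR=(I-T)(I-V)^{-1}.
\]
Since $T$ and $A$ preserve integrals, so does $R$. By (\ref{heat}) we also have $\phi\sim AR\phi$ for all bounded $\phi$. Iterating, we find that
\begin{equation}\label{iterate}
\psi\sim(AR)^n\psi=R^{n-1}A^nR\psi\quad\text{for all }n\geq1.
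\end{equation}

\emph{Step 3: averaging.} We examine the three factors in (\ref{iterate}) in turn. Let $[\lambda]\in\Z^d$ be the coordinatewise integer part of $\lambda$. There is a bounded, compactly supported $\Phi$ with $|\psi_\lambda|\leq\Phi(\cdot-[\lambda])$ for all $\lambda$. Hence $R\psi_\lambda=\sum_kr_{\lambda,k}\beta_k$, where
\[
\sum_kr_{\lambda,k}=1,\qquad|r_{\lambda,k}|\leq r(k-[\lambda])
\]
for a fixed $r\in\ell^1(\Z^d)$. It follows that $R\psi=\sum_k\alpha_k\beta_k$ for a bounded sequence $(\alpha_k)$. Moreover, for lattice cubes $\mathcal I$ of side $N$,
\[
\sum_{k\in\mathcal I}\alpha_k=\card\{\lambda\in\Lambda:[\lambda]\in\mathcal I\}+o(N^d),
\]
uniformly in the position of $\mathcal I$. Fix $N$ so large that all averages of $(\alpha_k)$ over such cubes lie in a compact subinterval of $(a,b)$.

On coefficient sequences, $A^n$ is convolution with a product of binomial distributions. The $\ell^1$ distance between this distribution and any fixed translate of it tends to $0$ as $n\to\infty$. So replacing $(\alpha_k)$ by its moving average over cubes of side $N$ changes its image under $A^n$ by $o(1)$, uniformly. Thus, for large $n$, all coefficients of $A^nR\psi$ lie in $[a,b]$.

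On coefficient sequences, $R$ is convolution with a probability vector, so it preserves these bounds. We conclude that $\psi\sim\sum_k\alpha_k'\beta_k$ with $a\leq\alpha'_k\leq b$. Lastly, $\sum_k\beta_k\sim1$, because the Poisson equation on $\Xb$ with bounded data of mean zero has a bounded solution. Therefore
\[
\psi\sim a+\sum_k(\alpha'_k-a)\beta_k\geq a,\qquad\psi\sim b-\sum_k(b-\alpha'_k)\beta_k\leq b,
\]
and the lemma is proved. \qed

\section{The construction of the carrier}\label{algebraic}

We now prove Proposition \ref{curves}. A property is said to hold for a \emph{general} point of a complex vector space if it holds outside a proper algebraic subset. Such points are dense in any real form of the space. For a symmetric polytope $P$, the real trigonometric polynomials with spectrum in $P$ are a real form of $\M(P)$.

We recall some standard facts about the projective toric variety $Y\supset(\C^*)^d$ of a $d$-dimensional lattice polytope $P$; see \cite{CLS}. It carries an ample, globally generated line bundle $\OO(1)$ with $H^0(Y,\OO(j))=\M(jP)$ for $j\geq0$. Each facet of $P$, with primitive inner normal $v$, corresponds to a torus orbit of codimension one, along which the function $\zeta^n$ has order $n\cdot v$. The union $Y^\circ$ of $(\C^*)^d$ and these orbits is smooth. The finitely many remaining orbits have codimension at least two.

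Suppose that $P$ is admissible, and that $\Xb\subset Y^\circ$ is a smooth connected projective curve that meets every orbit of codimension one, always transversally. The vectors $v_q$ of $X=\Xb\cap(\C^*)^d$ are then the primitive facet normals. They include the standard basis, so $X$ is a carrier. The monomials in $\M(P)$ generate $\OO(1)$, so the section $1$ vanishes at $q$ to order $-\min_{n\in P}n\cdot v_q=h_P(v_q)$. Its divisor is thus $H$, and
\begin{equation}\label{dictionary}
H^0(\Xb,\OO(j))=\LL(jH),\qquad\deg\OO(1)|_{\Xb}=\W_X(P).
\end{equation}
Note also that
\begin{equation}\label{kappa}
\kap(X)\leq2g+C(P)\W_X(P).
\end{equation}

\subsection{The case $d\geq3$}
We shall pull back a rational curve under a finite map $Y\to\PP^d$. The following two facts are the algebraic inputs. The second is the only place where $d\geq3$ is essential.

\begin{fact}[Hochster \cite{Ho}]\label{hochster}
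The graded ring $\mathcal A=\bigoplus_{j\geq0}\M(jP)$ is Cohen--Macaulay. Consequently, if $y_0,\dots,y_d\in\M(P)$ have no common zero as sections on $Y$, then they are algebraically independent, and $\mathcal A$ is a free graded module of finite rank over $\C[y_0,\dots,y_d]$.
\end{fact}

\begin{fact}[Hirschowitz \cite{Hi}, Ballico--Ellia \cite{BE}; see also \cite{Lar}]\label{maxrank}
Let $\ell\geq d\geq3$. A general $(d+1)$-tuple $\cc$ of binary forms of degree $\ell$ defines an embedding $\PP^1\to\PP^d$ for which each substitution map
\[
\mu_j:\C[y_0,\dots,y_d]_j\to\C[s,t]_{j\ell},\qquad j\geq0,
\]
is injective or surjective. (Subscripts indicate the degree of the forms.)
\end{fact}

\emph{Step 1: the finite map.} The image of $\Gamma_0$ in $\R^d/\Z^d$ is a finite union of disjoint circles with trivial normal bundles. Let $\mathcal C$ be the unit circle in $\R^2\times\{0\}\subset\R^d$. Choose a smooth map $\Psi_0:\R^d/\Z^d\to\R^d$ that takes each of these circles onto $\mathcal C$, and takes a neighborhood of each diffeomorphically onto a neighborhood of $\mathcal C$.

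Approximate $(1,\Psi_0)$ in $C^k$, with $k$ large, by real trigonometric polynomials $(y_0,\dots,y_d)$. Let $P$ be an integer multiple of $P_0$ that contains their spectra. A general $(d+1)$-tuple in $\M(P)$ has no common zero on $Y$, so after a small real perturbation the $y_i$ have none. They define a finite surjective map $\Pi:Y\to\PP^d$.

On the real torus, $\Pi$ is given in affine coordinates by $\Psi=(y_1/y_0,\dots,y_d/y_0)$. If the approximation is good enough, then $\Psi$ has a real analytic inverse branch near $\mathcal C$ for each of our circles, and these branches take $\mathcal C$ to an $\eta/2$-perturbation of $\Gamma_0$. From now on $P$ and $\Pi$ are fixed, and constants may depend on them.

Let $a_1\leq\dots\leq a_r$ be the degrees of a homogeneous basis of $\mathcal A$ as in Fact \ref{hochster}. Since $\mathcal A_0=\C$, we have $a_1=0$ and $a_i\geq1$ for $i>1$. Comparing the growth of dimensions gives $r=d!\,|P|$. In terms of sheaves,
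\begin{equation}\label{split}
\Pi_*\OO_Y(j)=\bigoplus_{i=1}^r\OO_{\PP^d}(j-a_i).
\end{equation}

\emph{Step 2: the curve.} The function
\[
B(j)=\frac1j\Bigl[\binom{j+d}{d}-1\Bigr]
\]
is a polynomial of degree $d-1\geq2$ with positive coefficients and leading coefficient $1/d!$. Given a large $m$, let $\ell$ be the even integer with $B(m)\leq\ell<B(m)+2$. Then $\ell<B(m+1)$. By Fact \ref{maxrank} and a dimension count, for general $\cc$,
\begin{equation}\label{ranks}
\mu_j\text{ is injective for }j\leq m,\text{ and surjective for }j>m.
\end{equation}
Let $\Xb=\Pi^{-1}(\cc(\PP^1))\cong Y\times_{\PP^d}\PP^1$, as a scheme.

On the set of tuples without common zeros, the evaluation map $(\cc,w)\mapsto\cc(w)\in\PP^d$ is a submersion. So if $Z$ is either $Y^\circ$ or a torus orbit, the space
\[
\{(\cc,w,x):x\in Z,\ \Pi(x)=\cc(w)\}
\]
is smooth. By generic smoothness, its fiber $Z\cap\Xb$ over a general $\cc$ is smooth of dimension $1-\operatorname{codim}Z$, or empty. Thus $\Xb$ is a smooth curve in $Y^\circ$, transversal to the orbits of codimension one. It meets each of these orbits, because $\Pi$ maps the closure of such an orbit onto a hypersurface, which $\cc(\PP^1)$ must intersect.

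Pulling (\ref{split}) back to $\PP^1$, we obtain for $\iota=0,1$
\begin{equation}\label{cohom}
H^\iota(\Xb,\OO(j))=\bigoplus_{i=1}^rH^\iota\bigl(\PP^1,\OO_{\PP^1}((j-a_i)\ell)\bigr).
\end{equation}
With $j=0$, this shows that $\Xb$ is connected and that $g\leq\ell\sum_i a_i$. In particular $X$ is a carrier. The map $\Xb\to\PP^1$ has degree $r$, so by (\ref{dictionary})
\[
\W_X(P)=r\ell=|P|m^{d-1}+O(m^{d-2}).
\]
Together with (\ref{kappa}), this proves (ii).

Under (\ref{dictionary}) and (\ref{cohom}), the restriction map $\M(jP)\to\LL(jH)$ is the direct sum of the maps $\mu_{j-a_i}$, where summands with $a_i>j$ are zero. By (\ref{ranks}), it is injective for $j\leq m$ and surjective for $j>m+a_r$. This proves (iii) and (iv).

\emph{Step 3: the real points.} So far we have used only that $\cc$ is general. We may therefore take $\cc$ real, and as close as we wish to
\[
(s^2+t^2)^{\ell/2-1}\,(s^2+t^2,\ s^2-t^2,\ 2st,\ 0,\dots,0).
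\]
On the real projective line this tuple parametrizes $\mathcal C$. So $\cc$ parametrizes a real analytic closed curve that is as close to $\mathcal C$ in $C^k$ as we wish. Its images under the inverse branches of $\Psi$ lie in $X$ and in the real torus, and they lift to an $\eta$-perturbation of $\Gamma_0$. This proves (i).

\subsection{The case $d=2$}
Take $P=P_0=[-\alpha,\alpha]\times[-\beta,\beta]$. Then $Y=\PP^1\times\PP^1$ and $\OO(1)=\OO(2\alpha,2\beta)$.

Choose a smooth periodic function that equals a signed distance to $\Gamma_0$ near $\Gamma_0$. Approximate it in $C^k$ by a real trigonometric polynomial $F_0$, of degree at most $b\geq1$ in each variable. For $m\geq b$, let $F$ be a general real element of $\M([-m\alpha,m\alpha]\times[-b,b])$ that is close to $F_0$. Let $\Xb$ be its zero set in $Y$, a curve of bidegree $(2m\alpha,2b)$.

The implicit function theorem gives (i). By Bertini's theorem $\Xb$ is smooth and connected, is transversal to the four boundary lines, and avoids their intersections. Hence $X$ is a carrier, with
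\[
\W_X(P)=4m\alpha\beta+4b\alpha=|P|m+O(1),\qquad g=(2m\alpha-1)(2b-1).
\]
This proves (ii). A Laurent polynomial that vanishes on $X$ is a multiple of $F$. If it is non-zero, its exponents of $\zeta_1$ span an interval of length at least $2m\alpha$, which proves (iii). For $j\geq m$, the cokernel of $\M(jP)\to\LL(jH)$ embeds in $H^1(Y,\OO(2(j-m)\alpha,2j\beta-2b))$. This group vanishes because both degrees are non-negative. So (iv) holds, and Proposition \ref{curves} is proved. \qed

\section{Example}\label{example}

For the cube, the construction of Section \ref{algebraic} can be replaced by a formula. Fix an odd integer $N=2n+1>4d$ and distinct numbers $a_1,\dots,a_{d-1}\in(0,1)$. Put
\[
\Gamma=\Bigl\{x\in\R^d:\ x_j-\frac1\pi\arg\bigl(1+a_je^{2\pi ix_d/N}\bigr)\in\Z\ \text{ for }1\leq j<d\Bigr\}.
\]
For small $a_j$, this is a slow, slight undulation of the Nyquist family of lines $\Z^{d-1}\times\R$. We claim that, for separated $\Lambda\subset\Gamma$ and $1\leq p\leq\infty$,
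\begin{itemize}
\item if $\D^-(\Lambda)\geq1+4d/N$, then $\Lambda$ is sampling for $\PW_p(\rho Q)$ for all $0<\rho<1$;
\item if $\D^+(\Lambda)\leq1-4d/N$, then $\Lambda$ is interpolating for $\PW_p(\rho Q)$ for all $\rho>1$.
\end{itemize}

Use $x_d/N$ as the last coordinate. This multiplies densities by $N$, and turns the spectrum $Q$ into $Q_N=[-\frac12,\frac12]^{d-1}\times[-\frac N2,\frac N2]$. The trajectory becomes $\Gamma_X$ for the rational curve
\[
\zeta_d=w,\qquad\zeta_j=\frac{w(1+a_jw)}{w+a_j}\quad(1\leq j<d).
\]
The punctures $0$ and $\infty$ have the vectors $\pm(1,\dots,1)$. The punctures $-1/a_j$ and $-a_j$ have the vectors $\pm e_j$, where $e_j$ is the $j$th standard basis vector. So $X$ is a carrier, and
\[
\W_X(Q_N)=N+2(d-1),\qquad\kap(X)=4d-4.
\]

Let $\rho<\rho'<1$. The integer points in a translate of $\rho'Q_N$ all share their first $d-1$ coordinates. So an element of $\M(\rho'Q_N-\xi)$ is a monomial times a Laurent polynomial in $\zeta_d$, and it vanishes on $X$ only if it is zero. The first claim now follows from Lemma \ref{sampling}.

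For the second claim, take $D=n[0]+n[\infty]$ and $E=\{0\}^{d-1}\times[-n,n]$. Then $\LL(D)$ is spanned by $w^{-n},\dots,w^n$, we have $E+Q=Q_N$, and $\deg D-\kap(X)=N-4d+3$. Proposition \ref{interp} applies.

For instance, let $d=2$ and $N\geq9$, and discard all but every thousandth curve of $\Gamma$. Then $2000$ separated samples per unit of $x_2$ on each remaining curve still form a sampling set for $\PW_p(\rho Q)$, $\rho<1$. On the corresponding straight lines, even the complete trace does not determine the function once $\rho>1/1000$.

\begin{thebibliography}{GRUV}

\bibitem[BE]{BE} E. Ballico and Ph. Ellia, \emph{The maximal rank conjecture for non-special curves in $\PP^n$}, Math. Z. \textbf{196} (1987), 355--367.

\bibitem[BW]{BW} J. J. Benedetto and H. C. Wu, \emph{Nonuniform sampling and spiral MRI reconstruction}, Proc. SPIE \textbf{4119} (2000), 130--142.

\bibitem[BO]{BO} B. Berndtsson and J. Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. \textbf{464} (1995), 109--128.

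\bibitem[Beu]{Beu} A. Beurling, \emph{The collected works of Arne Beurling, Vol. 2: Harmonic analysis}, Birkh\"auser, Boston, 1989.

\bibitem[BV]{BV} M. Bownik and J. T. van Velthoven, \emph{Riesz sequences near the critical density}, arXiv:2609.21589.

\bibitem[CLS]{CLS} D. Cox, J. Little, and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics \textbf{124}, Amer. Math. Soc., 2011.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

\bibitem[DE]{DE} P. Dencker and W. Erb, \emph{Multivariate polynomial interpolation on Lissajous--Chebyshev nodes}, arXiv:1511.04564.

\bibitem[Go]{Go} V. D. Goppa, \emph{Codes on algebraic curves}, Soviet Math. Dokl. \textbf{24} (1981), 170--172.

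\bibitem[Gr]{Gr} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds}, Amer. Math. Soc. and International Press, 2009.

\bibitem[GRUV]{GRUV} K. Gr\"ochenig, J. L. Romero, J. Unnikrishnan, and M. Vetterli, \emph{On minimal trajectories for mobile sampling of bandlimited fields}, Appl. Comput. Harmon. Anal. \textbf{39} (2015), 487--510.

\bibitem[Hi]{Hi} A. Hirschowitz, \emph{Sur la postulation g\'en\'erique des courbes rationnelles}, Acta Math. \textbf{146} (1981), 209--230.

\bibitem[Ho]{Ho} M. Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972), 318--337.

\bibitem[JNR]{JNR} Ph. Jaming, F. Negreira, and J. L. Romero, \emph{The Nyquist sampling rate for spiraling curves}, arXiv:1811.01771.

\bibitem[JM]{JM} B. Jaye and M. Mitkovski, \emph{A sufficient condition for mobile sampling in terms of surface density}, arXiv:2103.06340.

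\bibitem[JMV]{JMV} B. Jaye, M. Mitkovski, and M. N. Vempati, \emph{A sharp sufficient condition for mobile sampling in terms of surface density}, arXiv:2308.13509.

\bibitem[Kah]{Kah} J.-P. Kahane, \emph{Sur les fonctions moyenne-p\'eriodiques born\'ees}, Ann. Inst. Fourier \textbf{7} (1957), 293--314.

\bibitem[KV]{KV} L. K\"ammerer and T. Volkmer, \emph{Approximation of multivariate periodic functions based on sampling along multiple rank-1 lattices}, arXiv:1802.06639.

\bibitem[Lan]{Lan} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

\bibitem[Lar]{Lar} E. Larson, \emph{The maximal rank conjecture}, arXiv:1711.04906.

\bibitem[LS]{LS} T. Lyons and D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. \textbf{19} (1984), 299--323.

\bibitem[MM]{MM} B. Matei and Y. Meyer, \emph{Simple quasicrystals are sets of stable sampling}, Complex Var. Elliptic Equ. \textbf{55} (2010), 947--964.

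\bibitem[OU]{OU} A. Olevskii and A. Ulanovskii, \emph{Functions with disconnected spectrum}, University Lecture Series \textbf{65}, Amer. Math. Soc., 2016.

\bibitem[OC1]{OC1} J. Ortega-Cerd\`a, \emph{Interpolating and sampling sequences in finite Riemann surfaces}, arXiv:0704.0231.

\bibitem[OC2]{OC2} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and triangles}, arXiv:2609.18426.

\bibitem[RUZ]{RUZ} A. Rashkovskii, A. Ulanovskii, and I. Zlotnikov, \emph{On 2-dimensional mobile sampling}, arXiv:2005.11193.

\bibitem[SV]{SV} A. Schuster and D. Varolin, \emph{Interpolation and sampling for generalized Bergman spaces on finite Riemann surfaces}, arXiv:math/0310174.

\bibitem[Th]{Th} G. Thakur, \emph{Reconstruction of bandlimited functions from unsigned samples}, J. Fourier Anal. Appl. \textbf{17} (2011), 720--732.

\bibitem[UV12]{UV12} J. Unnikrishnan and M. Vetterli, \emph{Sampling high-dimensional bandlimited fields on low-dimensional manifolds}, IEEE Trans. Inform. Theory \textbf{59} (2013), 2103--2127.

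\bibitem[UV13]{UV13} J. Unnikrishnan and M. Vetterli, \emph{Sampling and reconstruction of spatial fields using mobile sensors}, IEEE Trans. Signal Process. \textbf{61} (2013), 2328--2340.

\end{thebibliography}
\end{document}
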